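\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}[lem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\pts}{\mathsf{P}}
\newcommand{\St}[1]{\underline{\mathrm{St}}(#1)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}

\title{Riemannian triangulations from Hessian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criteria of Dyer, Vegter and Wintraecken for
triangulating a compact Riemannian manifold with simplices defined by Karcher
means. Curvature enters the argument once, through the Hessian of the squared
distance function. In the tangent space at a vertex, the equation for the mean
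becomes a fixed point equation for a piecewise linear map that contracts where
it matters. This replaces the holonomy estimates and the degree theory of the
earlier proof. As first printed, the criteria do not imply injectivity. We show
that they always yield a covering map, and that this map is a triangulation
under the vertex condition later supplied by Boissonnat, Dyer, Ghosh and
Wintraecken. The admissible size of the simplices improves from a multiple of
their thickness to a multiple of its square root. We also recover the
accompanying results on metric distortion and non-degeneracy, with better
constants.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about recognising, from local data, that a simplicial complex
triangulates a Riemannian manifold. Let $\A$ be a finite abstract complex whose
vertex set $\pts$ lies in a compact $n$-manifold $M$, with $n\ge1$. A point $u$
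of the carrier $|\A|$ has barycentric coordinates $\lambda_q(u)$, one for each
$q\in\pts$. If the simplices are small, the function
\begin{equation}\label{eq:energy}
  x\mapsto \tfrac12\sum_{q}\lambda_q(u)\,d_M(x,q)^2
\end{equation}
has a unique minimiser $H(u)$, called the Karcher mean. This defines the
\emph{barycentric coordinate map} $H\colon|\A|\to M$. The question is when $H$
is a homeomorphism.

\subsection{Previous work}

The existence and uniqueness of the mean go back to Karcher~\cite{Kar77}; we use
the global form due to Afsari~\cite{Afs11}. Dyer, Vegter and
Wintraecken~\cite[Theorem~2]{DVW} gave explicit triangulation criteria: the star
of each vertex should be small, and should lift to a neighbourhood of the origin
in the tangent space, made of thick simplices. Their proof bounds the
differential of $H$ by combining a refined Rauch theorem, a holonomy estimate
and Aleksandrov's bound on the area of a triangle, all taken from~\cite{BK81}.
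It then embeds each star by means of a lemma of Whitney~\cite{Whi57}, the
Jordan--Brouwer theorem and an analysis of angles along the boundary of the star.

That theorem is false as printed, because its hypotheses allow $\A$ to cover $M$
several times (Remark~\ref{rem:example}). Boissonnat, Dyer, Ghosh and
Wintraecken found the gap, and repaired it by adding a condition that they call
\emph{vertex sanity}~\cite[Appendix~C, Proposition~57]{BDGW}. Their paper also
gives criteria for more general maps, again based on Whitney's lemma, at the
price of a stronger restriction on size. To our knowledge, the argument
of~\cite{DVW} with this repair has been the only proof of the criteria. Estimates
for $H$ on a single simplex are developed in~\cite{vDGW,MT22}, and work in
progress on improved criteria is mentioned in~\cite{DPKW}.

Several of our ingredients are borrowed. The plan of showing that $H$ is a
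covering and then exhibiting a point covered once is that of~\cite{DVW,BDGW},
and the latter paper traces it to~\cite{ACDL}. Working at a vertex whose
barycentric coordinate is at least $1/(n+1)$ is a device from~\cite{BDGW}.
Lemma~\ref{lem:transport} is a routine integration of the Hessian comparison
theorem, of a kind used in statistics on manifolds (see, e.g.,~\cite{AP26}). Our
contribution is to show that this estimate suffices for the whole theorem
(Lemmas~\ref{lem:slope}--\ref{lem:inside}).

\subsection{Overview}

Suppose that $H(u)=x$, and lift the star of a nearby vertex $p$ to $T_pM$. Let
$w=\exp_p^{-1}(x)$. After parallel translation to $p$, the equation for the mean
reads
\[
  u=w-E(u),
\]
where $E$ is piecewise linear and depends on $x$. Hessian comparison gives
$|E|\le\eps|w|$ for a small $\eps$, so every solution lies in the ball $D$ of
radius $\eps|w|$ about $w$.

This bound on $E$ looks too crude, since a star may contain simplices much
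smaller than $|w|$, and on those it allows $E$ to be steep. The finer estimates
of~\cite{DVW} give an error proportional to the size of each simplex. But small
simplices do not reach $D$. A simplex that contains the origin and meets $D$ has
diameter at least $(1-\eps)|w|$, and thickness then makes $E$ a contraction on
it. This gives local injectivity. The same bound on slopes shows that a vertex
is covered only once.

Apart from the existence of the mean, the proof uses only Hessian comparison,
invariance of domain, the implicit function theorem and elementary facts about
covering maps.

\subsection{Outline and main results}

All manifolds are smooth, complete and without boundary. The sectional
curvatures of $M$ satisfy $|K|\le\Lambda$, its injectivity radius is $\iota_M$,
and $B(p;r)$ denotes an open geodesic ball. When $\Lambda=0$ we read
$1/\sqrt\Lambda$ as $\infty$. The \emph{star} $\St p$ of a vertex consists of
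the simplices containing $p$ and their faces. A Euclidean $n$-simplex $\sigma$
with longest edge $L(\sigma)$ and smallest altitude $a$ has \emph{thickness}
$t(\sigma)=a/(nL(\sigma))$. Note that $t(\sigma)\le1/n$.

Section~\ref{sec:simplices} collects the standard facts that we need. In
Section~\ref{sec:triangulation} we prove our main result.

\begin{mainthm}[Triangulation criteria]\label{thm:tri}
Let $M$ be compact, of dimension $n$, and let $\A$ be a finite complex with
vertex set $\pts\subset M$. Let $t_0>0$ and
\begin{equation}\label{eq:scale}
  0<h\le\min\left\{\frac{\iota_M}{2},\ \frac{\sqrt{t_0}}{3\sqrt\Lambda}\right\}.
\end{equation}
Assume the following.
\begin{enumerate}
\item Each component of $M$ contains a vertex, and for each $p\in\pts$ the
  vertices of $\St p$ lie in $B(p;h)$.
\item For each $p\in\pts$, the piecewise linear map
  $u\mapsto\sum_q\lambda_q(u)\exp_p^{-1}(q)$ embeds $|\St p|$ in $T_pM$ as a
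  neighbourhood $S_p$ of the origin, and the $n$-simplices of $S_p$ have
  thickness at least $t_0$.
\end{enumerate}
Then $H\colon|\A|\to M$ is a covering map, and it embeds each simplex smoothly.
It is a homeomorphism, and so a smooth triangulation, if in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item (Vertex sanity) Whenever $p,q\in\pts$ satisfy $q\in B(p;h)$ and
  $\exp_p^{-1}(q)\in S_p$, the point $q$ is a vertex of $\St p$.
\end{enumerate}
\end{mainthm}

The hypotheses of~\cite[Theorem~2]{DVW} are conditions 1 and 2 with
$h=\min\{\iota_M/4,\sqrt n\,t_0/(6\sqrt\Lambda)\}$, together with the
requirement that the balls $B(p;h)$ cover $M$. Since $nt_0\le1$, we have
$\sqrt n\,t_0\le\sqrt{t_0}$, so this $h$ satisfies~\eqref{eq:scale}.
Condition~3 is the correction of~\cite{BDGW}, written in normal coordinates.
Theorem~\ref{thm:tri} therefore contains the corrected theorem, and it also says
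what the original hypotheses alone imply.

The other two theorems of~\cite{DVW} are not needed for this proof, but they
follow with little extra work. Section~\ref{sec:metric} gives the next one,
which appears there with $50$ in place of $12$.

\begin{mainthm}[Metric distortion]\label{thm:metric}
Let $M$ be connected, and suppose that all the hypotheses of
Theorem~\ref{thm:tri} hold, with $h\le t_0/(6\sqrt\Lambda)$. Then the geodesic
lengths of the edges define a piecewise flat metric $d_\A$ on $|\A|$, and for
all $u,u'\in|\A|$,
\[
  \bigl|d_M(H(u),H(u'))-d_\A(u,u')\bigr|
  \le\frac{12\Lambda h^2}{t_0^2}\,d_\A(u,u').
\]
\end{mainthm}

Appendix~\ref{sec:nondegen} treats an isolated simplex. The constant
in~\cite{DVW} is $10$ in place of $2$.

\begin{mainthm}[Non-degeneracy criteria]\label{thm:nondegen}
Let $p_0,\dots,p_n$ lie in an open ball $B\subset M$ of radius
\begin{equation}\label{eq:rho}
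  \rho<\rho_0=\min\left\{\frac{\iota_M}{2},\ \frac{\pi}{4\sqrt\Lambda}\right\}.
\end{equation}
If, for some $p\in B$, the simplex with vertices $\exp_p^{-1}(p_i)$ has
thickness $t>2\sqrt\Lambda\,\rho$, then its barycentric coordinate map is a
smooth embedding.
\end{mainthm}

\section{Riemannian simplices}\label{sec:simplices}

Nothing in this section is new. We recall the two facts from Riemannian geometry
on which the argument rests, and the usual formula for the differential of $H$.

\subsection{Riemannian centre of mass}

For $q\in M$, consider the smooth vector field on $B(q;\iota_M)$ given by
\[
  X_q(x)=\exp_x^{-1}(q)=-\grad\tfrac12 d_M(\cdot,q)^2\big|_x .
\]

\begin{lem}[Centre of mass {\cite[Theorem~1.2]{Kar77}, \cite[Theorem~2.1]{Afs11}}]
\label{lem:mean}
Suppose that the points $q$ carrying non-zero weight in~\eqref{eq:energy} lie in
an open ball $B$ of radius $\rho<\rho_0$. Then~\eqref{eq:energy} has exactly one
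minimiser $x$ in $M$. It lies in $B$, and $\sum_q\lambda_q(u)X_q(x)=0$.
\end{lem}

In particular, $H(u)$ does not depend on the choice of $B$, and $H(q)=q$ for
each vertex. The map $H$ is continuous, because the minimiser is unique and is
confined to a compact set.

\begin{lem}[Hessian comparison {\cite[Theorem~6.6.1]{Jos17}}]\label{lem:hessian}
Let $r=d_M(x,q)<2\rho_0$ and $s=\sqrt\Lambda\,r$. At $x$, the symmetric operator
$-\nabla X_q$ has its eigenvalues between $s\cot s$ and $s\coth s$.
\end{lem}

Here $s<\pi/2$, so $s\cot s\ge\cos s\ge1-s^2/2$, while $s\coth s\le1+s^2/3$.
Thus $-\nabla X_q$ is positive definite, and
\begin{equation}\label{eq:hessian}
  \|\nabla X_q+\Id\|\le\tfrac12\Lambda r^2 .
\end{equation}

\subsection{The barycentric coordinate map on a simplex}

Let $p_0,\dots,p_n$ lie in a ball as in Lemma~\ref{lem:mean}, and parameterise
the weights by a non-degenerate Euclidean $n$-simplex $\sigma$. Its barycentric
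coordinates $\lambda_i$ are affine functions, and $|d\lambda_i|$ is the
reciprocal of the corresponding altitude. Hence
\begin{equation}\label{eq:altitude}
  |d\lambda_i|\le\frac{1}{n\,t(\sigma)L(\sigma)} .
\end{equation}
For $u\in\sigma$, the operator $A=-\sum_i\lambda_i(u)\nabla X_{p_i}$ at the
point $H(u)$ is positive definite. So the implicit function theorem applies to
the equation $\sum_i\lambda_i(u)X_{p_i}(x)=0$. It shows that $H|_\sigma$ extends
smoothly to a neighbourhood of each point of $\sigma$, and that
\begin{equation}\label{eq:dH}
  A\,dH_u(\xi)=\sum_i d\lambda_i(\xi)\,X_{p_i}(H(u))
\end{equation}
(compare~\cite[\S8.3]{BK81} and~\cite[\S2.3]{DVW}).

\section{Triangulation criteria}\label{sec:triangulation}

Throughout this section we assume~\eqref{eq:scale} and conditions 1 and 2 of
Theorem~\ref{thm:tri}. We first rewrite the equation for the mean in the tangent
space at a vertex, and then read the theorem off from it.

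\subsection{The equation for the mean in a star}\label{sec:star}

Fix $p\in\pts$, write $v_q=\exp_p^{-1}(q)$, and identify $|\St p|$ with $S_p$,
so that $y=\sum_q\lambda_q(y)v_q$ for $y\in S_p$.

The set $S_p$ is a neighbourhood of $0$ and a union of simplices with apex $0$.
Therefore $1-\lambda_p$ extends to a continuous, positively homogeneous function
$g$ on $T_pM$ with $S_p=\{g\le1\}$. It follows that the \emph{open star}
$\{\lambda_p>0\}=\{g<1\}$ is open in $T_pM$. The relative interior of a maximal
simplex of $S_p$ is open in the open star, so such a simplex has dimension $n$.
Thus $S_p$ is a union of $n$-simplices, each having $0$ as a vertex. Since the
open stars cover $|\A|$, the carrier is a compact $n$-manifold.

We have $t_0\le1/n$, and so $h\le\rho_0$. Lemma~\ref{lem:mean}, applied to a
ball about $p$ of radius slightly less than $h$, shows that $H$ is defined on
$S_p$ and maps it into $B(p;h)$. We put
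\begin{equation}\label{eq:constants}
  \eps=2\Lambda h^2\le\frac{2t_0}{9}\le\frac29,
  \qquad
  \eta=\frac{\eps}{(1-\eps)t_0}\le\frac27 .
\end{equation}

Now fix also a point $x\in B(p;h)$. Let $w=\exp_p^{-1}(x)$, and let
$T\colon T_xM\to T_pM$ be parallel translation back along the geodesic
$\gamma(s)=\exp_p(sw)$, $0\le s\le1$. In a flat space $TX_q(x)$ would equal
$v_q-w$.

\begin{lem}[Translation error]\label{lem:transport}
For each vertex $q$ of $\St p$, the vector $e_q=TX_q(x)-(v_q-w)$ satisfies
$|e_q|\le\eps|w|$.
\end{lem}

\begin{proof}
Let $T_s$ be parallel translation along $\gamma$ from $\gamma(s)$ to $p$, so
that $T_s\gamma'(s)=w$. Since $X_q(p)=v_q$,
\[
  e_q=\int_0^1T_s\bigl(\nabla_{\gamma'(s)}X_q+\gamma'(s)\bigr)\,ds .
\]
The geodesic stays in $B(q;2h)$, so by~\eqref{eq:hessian} the integrand has norm
at most $2\Lambda h^2|w|$.
\end{proof}

Define a piecewise linear map $E\colon S_p\to T_pM$ by
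$E(y)=\sum_q\lambda_q(y)e_q$. Then
\begin{equation}\label{eq:key}
  T\sum_q\lambda_q(y)X_q(x)=y-w+E(y),\qquad|E(y)|\le\eps|w| .
\end{equation}
Let $D\subset T_pM$ be the closed ball with centre $w$ and radius $\eps|w|$. By
Lemma~\ref{lem:mean} and~\eqref{eq:key},
\begin{equation}\label{eq:fixed}
  u\in S_p\text{ and }H(u)=x
  \quad\Longrightarrow\quad
  u=w-E(u)\in D .
\end{equation}

\begin{lem}[Slopes near $w$]\label{lem:slope}
Let $\sigma$ be an $n$-simplex of $S_p$ that meets $D$. Then on $\sigma$,
\[
  \eps|w|\,|d\lambda_q|\le\frac\eta n\quad\text{for each vertex $q$ of $\sigma$},
  \qquad\text{and}\qquad
  \|dE\|\le2\eta<1 .
\]
\end{lem}

\begin{proof}
The simplex contains $0$ and a point of $D$, so $L(\sigma)\ge(1-\eps)|w|$. The
first bound now follows from~\eqref{eq:altitude}. Summing over the $n+1$
vertices gives $\|dE\|\le\sum_q|e_q|\,|d\lambda_q|\le(n+1)\eta/n\le2\eta$.
\end{proof}

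\subsection{Triangulations with Riemannian simplices}

We apply Lemma~\ref{lem:slope} to two segments. Note that a segment in
$S_p\cap D$ splits into finitely many pieces, each contained in an $n$-simplex
that meets $D$.

\begin{lem}[Injectivity on segments]\label{lem:segment}
If $[u,u']\subset S_p$ and $H(u)=H(u')$, then $u=u'$.
\end{lem}

\begin{proof}
Take $x=H(u)$. By~\eqref{eq:fixed} both endpoints lie in the convex set $D$, so
the whole segment does. Then~\eqref{eq:fixed} and Lemma~\ref{lem:slope} give
\[
  |u-u'|=|E(u)-E(u')|\le2\eta\,|u-u'| ,
\]
and $2\eta<1$.
\end{proof}

\begin{lem}[Staying in the star]\label{lem:inside}
If $u\in S_p$ has $\lambda_p(u)\ge1/(n+1)$, and $w=\exp_p^{-1}(H(u))$, then
$[u,w]\subset S_p$.
\end{lem}

\begin{proof}
Take $x=H(u)$, so that $[u,w]$ lies in $D$ and has length at most $\eps|w|$. If
this segment leaves the open star, let $y$ be its first point outside the open
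star. Then $[u,y]\subset S_p$ and $\lambda_p(y)=0$. Lemma~\ref{lem:slope} gives
\[
  \lambda_p(u)=\lambda_p(u)-\lambda_p(y)\le\frac\eta n\le\frac2{7n}<\frac1{n+1},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
\emph{Covering.} Each point of $|\A|$ belongs to an open star, and so is the
centre of a Euclidean ball contained in some $S_p$. By Lemma~\ref{lem:segment},
$H$ is injective on this ball. By invariance of domain, $H$ is a local
homeomorphism. Its image is open, compact and contains $\pts$, so it is all of
$M$. A surjective local homeomorphism between compact manifolds is a covering
map.

\emph{Smooth embedding of simplices.} It is enough to consider an $n$-simplex
$\sigma$ of some $S_p$. By Lemma~\ref{lem:segment}, $H$ is injective on
$\sigma$. Let $u\in\sigma$ and take $x=H(u)$. Differentiating~\eqref{eq:key} in
$y$ and comparing with~\eqref{eq:dH}, we find
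\begin{equation}\label{eq:dH2}
  TA\,dH_u=\Id+dE .
\end{equation}
The simplex meets $D$ at $u$, so $\|dE\|\le2\eta<1$, and $dH_u$ is invertible.

\emph{One sheet.} Assume condition 3, and suppose that $H(u)=q$ for a vertex
$q$. At most $n+1$ coordinates of $u$ are non-zero, so we can choose $p$ with
$\lambda_p(u)\ge1/(n+1)$. Then $q\in B(p;h)$, and by Lemma~\ref{lem:inside} the
segment from $u$ to $w=\exp_p^{-1}(q)$ lies in $S_p$. By condition 3, $q$ is a
vertex of $\St p$. So $w$ is the point of $S_p$ that represents $q$, and
$H(w)=q=H(u)$. Lemma~\ref{lem:segment} gives $u=w$. Thus each vertex has a single
preimage. Since every component of $M$ contains a vertex, the covering has one
sheet, and $H$ is a homeomorphism.
\end{proof}

\begin{remark}\label{rem:example}
Condition 3 cannot simply be omitted. On $M=\mathbb R/\mathbb Z$, take the
vertices $k/N$, with $N>16$, and join $k/N$ to $(k+2)/N$. All the hypotheses
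of~\cite[Theorem~2]{DVW} hold, with $t_0=1$ and $h=1/8$. For even $N$ the
carrier consists of two circles. For odd $N$ it is connected, but $H$ is still
two-to-one. In higher dimensions, take the disjoint union of a fine linear
triangulation of a flat torus and a generic translate of it.
\end{remark}

\section{The piecewise flat metric}\label{sec:metric}

Equation~\eqref{eq:dH2} compares the metric of $M$ with that of a lifted
simplex. To obtain Theorem~\ref{thm:metric} it remains to compare the lifted
simplex with the one that has the geodesic edge lengths.

\subsection{Flat metrics from edge lengths}

We use the classical identity
\begin{equation}\label{eq:gram}
  \Bigl|\sum_i\mu_iz_i\Bigr|^2=-\sum_{i<j}\mu_i\mu_j|z_i-z_j|^2
  \qquad\text{when }\sum_i\mu_i=0 .
\end{equation}
It holds for any points $z_i$ of a Euclidean space, as one sees by expanding the
right hand side. It is used for the same purpose in~\cite{vDGW}.

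\begin{lem}[Changing edge lengths]\label{lem:lengths}
Let $\sigma=[v_0,\dots,v_n]$ have thickness $t>0$ and longest edge $L$. Suppose
that $\bigl|\ell_{ij}^2-|v_i-v_j|^2\bigr|\le\delta L^2$ for all $i<j$. Then the
quadratic form
\[
  Q(\xi)=-\sum_{i<j}\ell_{ij}^2\,d\lambda_i(\xi)\,d\lambda_j(\xi)
\]
satisfies $Q(v_i-v_j)=\ell_{ij}^2$ and
$\bigl|Q(\xi)-|\xi|^2\bigr|\le\delta t^{-2}|\xi|^2$.
\end{lem}

\begin{proof}
The first claim is immediate. By~\eqref{eq:gram}, replacing each $\ell_{ij}$ by
$|v_i-v_j|$ turns $Q(\xi)$ into $|\xi|^2$. There are $n(n+1)/2\le n^2$ terms,
and by~\eqref{eq:altitude} each changes by at most $\delta L^2|\xi|^2/(ntL)^2$.
\end{proof}

\subsection{Bounding the distortion}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $\kappa=\Lambda h^2/t_0^2\le1/36$. By~\eqref{eq:constants} we have
$\eps=2\kappa t_0^2\le2\kappa$ and $2\eta\le5\kappa$. Consider an $n$-simplex
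$\sigma=[v_0,\dots,v_n]$ of $S_p$, with $v_i=\exp_p^{-1}(p_i)$, and let
$\ell_{ij}=d_M(p_i,p_j)$. Lemma~\ref{lem:transport}, with $x=p_j$ and $q=p_i$,
gives
\[
  \bigl|\ell_{ij}-|v_i-v_j|\bigr|\le\eps|v_j|\le\eps L(\sigma).
\]
So Lemma~\ref{lem:lengths} applies with $\delta=\eps(2+\eps)\le5\kappa t_0^2$.
It shows that $Q$ is positive definite, with
\[
  (1-3\kappa)|\xi|\le\sqrt{Q(\xi)}\le(1+3\kappa)|\xi| .
\]
Hence $(\sigma,Q)$ is a Euclidean simplex with edge lengths $\ell_{ij}$. Edge
lengths determine the metric on each face, so these simplices glue together and
define the length metric $d_\A$.

By~\eqref{eq:hessian} we have $\|A-\Id\|\le\eps\le2\kappa$. For $\xi\neq0$,
Equation~\eqref{eq:dH2} therefore gives
\[
  1-12\kappa\le\frac{1-5\kappa}{(1+2\kappa)(1+3\kappa)}
  \le\frac{|dH_u(\xi)|}{\sqrt{Q(\xi)}}
  \le\frac{1+5\kappa}{(1-2\kappa)(1-3\kappa)}\le1+12\kappa .
\]
The upper bound shows that $H$ is $(1+12\kappa)$-Lipschitz. Each $H|_\sigma$
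extends locally to a diffeomorphism, so the lower bound shows that $H^{-1}$ has
pointwise Lipschitz constant at most $(1-12\kappa)^{-1}$ on $H(\sigma)$. These
finitely many closed sets cover $M$, so the same pointwise bound holds on $M$.
Following a minimising geodesic, we conclude that $H^{-1}$ is
$(1-12\kappa)^{-1}$-Lipschitz.
\end{proof}

\appendix

\section{Non-degeneracy of an isolated simplex}\label{sec:nondegen}

In Theorem~\ref{thm:nondegen} the point $p$ may be far from the simplex,
relative to the size of the simplex. Here we keep the strategy
of~\cite[\S\S2.3, 3.3]{DVW}, and shorten it with Lemma~\ref{lem:lengths}. We use
two more standard facts~\cite[Theorems~IX.6.1 and~IX.2.3]{Cha06}. The first is
that a ball of radius $\rho<\rho_0$ is convex. The second is Rauch's theorem: on
the ball of radius $2\rho$ in $T_xM$, the singular values of $d\exp_x$ lie
between $(\sin s)/s$ and $(\sinh s)/s$, where $s=2\sqrt\Lambda\,\rho$. When
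$s=0$, the ratios involving $s$ are understood as limits.

\begin{proof}[Proof of Theorem~\ref{thm:nondegen}]
By hypothesis $s<t\le1$. For $x\in B$ let
$\ell_{ij}(x)=|X_{p_i}(x)-X_{p_j}(x)|$. Apply Rauch's theorem to the minimising
geodesic from $p_i$ to $p_j$, which lies in $B\subset B(x;2\rho)$, and to the
straight segment between the lifts of its endpoints. This gives
\[
  \frac{\sin s}{s}\,\ell_{ij}(x)\le d_M(p_i,p_j)\le\frac{\sinh s}{s}\,\ell_{ij}(x).
\]
The same holds with $p$ in place of $x$. For $s\le1$ we have
\[
  \sinh^2s-\sin^2s=\sum_{k\ge1}\frac{(2s)^{4k}}{(4k)!}\le0.7\,s^4\le s^2\sin^2s,
\]
and therefore $|\ell_{ij}(x)^2-\ell_{ij}(p)^2|\le s^2\ell_{ij}(p)^2$.
Lemma~\ref{lem:lengths}, applied to the simplex lifted to $T_pM$, together
with~\eqref{eq:gram}, now gives
\[
  \Bigl|\sum_i d\lambda_i(\xi)X_{p_i}(x)\Bigr|^2
  \ge\Bigl(1-\frac{s^2}{t^2}\Bigr)|\xi|^2>0
  \qquad\text{for }\xi\ne0 .
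\]
So $dH$ is invertible, by~\eqref{eq:dH}, and the vectors $X_{p_i}(x)$ are
affinely independent for every $x\in B$. If $H(u)=x$, then the $\lambda_i(u)$
are the barycentric coordinates of the origin of $T_xM$ with respect to these
vectors. Hence $x$ determines $u$, and $H$ is a smooth embedding.
\end{proof}

When $p$ is one of the vertices, the condition $t>2\sqrt\Lambda\,\ell$ also
suffices, where $\ell$ is the longest geodesic edge length. If $\ell\ge\rho$,
this implies the hypothesis of the theorem. Otherwise, replace $B$ by a ball
about $p$ of radius slightly greater than $\ell$.

\end{document}
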